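\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\centerline{\bf When are the largest Barab\'asi-Albert neighborhoods self-averaging?}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Abstract: Exactly when the initial clique becomes large. We prove that the largest neighborhoods in a network grown from $n$ mutually connected sites behave like the largest of $n$ independent Gaussian variables, uniformly in the number $m\le n$ of links per new site. For $n=m$ and infinite network size, the relative fluctuation of the largest neighborhood is asymptotic to $\pi/\sqrt{12\,m\ln m}$ with multiple links and to $\pi/\sqrt{24\,m\ln m}$ without them. These laws replace the slope $-0.6$ seen in simulations. The limiting distribution is that of Gumbel.
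\bigskip

A single large sample suffices to measure a quantity whose standard deviation is negligible against its mean. Such a quantity is called self-averaging. Stauffer and Aharony \cite{sa} tested this property by simulating Barab\'asi-Albert networks \cite{ba}. It held for the number of sites of a given degree and failed for the two largest degrees. The relative fluctuation of the largest degree decreased with the number $m$ of links per new site, along a line of slope $-0.6$ in a log-log plot. Here we determine this decrease, with its amplitude and limiting distribution, for every fixed rank.

The counts of sites of given degree are by now known to obey central limit theorems \cite{counts}. For trees, the largest degree was studied in \cite{kr}, its almost sure scaling limit was established by M\'ori \cite{mori}, and its relative variance was measured as about $0.11$ \cite{ggl}. A Gumbel law was fitted to simulated maxima in \cite{maa}. The closest rigorous results are those of Pek\"oz, R\"ollin and Ross \cite{prr} and S\'enizergues \cite{sen}, who describe the limiting degrees in models with multiple links. They keep $m$ and the initial network fixed, and do not evaluate the variance of the maximum. The influence of the initial network was noted in \cite{seed}, and spectra of networks grown from a large clique were obtained in \cite{mr}. We know of no earlier derivation of the dependence on $m$ or on the size of the clique.

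The network starts as a complete graph on $n\ge2$ \emph{seed} sites. Then $N$ sites arrive in turn, each bringing $m$ links, where $1\le m\le n$. The choice in \cite{sa} is $n=m$. Let $d_i(t)$ be the degree of site $i$ after $t$ arrivals. The degrees sum to $m\tau_t$, where
\[
\tau_t=n(n-1)/m+2t .
\]
At the next arrival, site $i$ gains $\xi_i$ links, with mean $p_i=d_i(t)/\tau_t$. We treat two ways of achieving this.

\smallskip
(a) The $m$ targets are drawn independently, proportionally to degree. Multiple links are allowed and count in the degree.

(b) The $m$ targets are distinct, and site $i$ is among them with probability exactly $p_i$, the reading advocated in \cite{se}. Among all such distributions we take the one of maximum entropy.
\smallskip

In (b) we have $d_i(t)\le n-1+t$, so $0<p_i<1$, except for the forced first step when $n=m$. Whenever $0<p_i<1$ and $\sum_ip_i=m$, the maximum entropy distribution exists and gives an $m$-set $A$ a probability proportional to $\prod_{i\in A}\omega_i$, with positive weights $\omega_i$ \cite{cdl}. Write $\E_t,\Prob_t$ for conditioning on the history up to time $t$. The binomial and Bernoulli laws give
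\begin{equation}\label{step}
\Var_t\xi_i=p_i(1-\varepsilon p_i),\qquad
\E_te^{\theta\xi_i}\le\exp[p_i(e^\theta-1)],
\end{equation}
with $\varepsilon=1/m$ in (a) and $\varepsilon=1$ in (b).

Let $k_r$ be the $r$-th largest degree at time $N$, and let $R_r=\sqrt{\Var k_r}/\E k_r$ be its relative fluctuation. Put
\[
K=\sqrt{n^2+2mN},\qquad g=K/n,\qquad Y_r=\sqrt n\,(k_r/K-1),
\]
\begin{equation}\label{sigma}
\sigma^2=1-\frac1g\quad\text{in (a)},\qquad
\sigma^2=1-\frac1g-\frac{m}{2n}\Big(1-\frac1{g^2}\Big)\quad\text{in (b)}.
\end{equation}
Let $Z_1\ge\dots\ge Z_n$ be $n$ independent standard Gaussian variables put in order, and let $s_r(n)$ be the standard deviation of $Z_r$.

\begin{theorem}
Fix $r$. Under either rule the following hold as $n\to\infty$, uniformly in $1\le m\le n$ and $N\ge n^2/m$.

(i) Uniformly over functions $\varphi$ on $\mathbb R^r$ with Lipschitz constant $1$,
\[
\E\varphi(Y_1,\dots,Y_r)-\E\varphi(\sigma Z_1,\dots,\sigma Z_r)=O(n^{-1/6}\ln^3n).
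\]

(ii) The relative fluctuation is
\[
R_r=\frac{\sigma s_r(n)}{\sqrt n}\,\big[1+O(n^{-1/7})\big]
\sim\sigma\Big(\frac1{2n\ln n}\sum_{j\ge r}\frac1{j^2}\Big)^{1/2}.
\]

(iii) Let $u_n$ be the level that a standard Gaussian variable exceeds with probability $1/n$. The variables $u_n(Y_j/\sigma-u_n)$, $j\le r$, converge jointly in law to $-\ln(\eta_1+\dots+\eta_j)$, where the $\eta_j$ are independent exponential variables of mean one. For $j=1$ this is the Gumbel law.
\end{theorem}

\begin{theorem}
Fix $m,n,r$. Under either rule, $k_r/K$ converges almost surely and in mean square as $N\to\infty$, and the limit has no atoms. Hence $R_r$ has a finite positive limit.
\end{theorem}

Theorem 2 is the analogue for our two rules of the convergence results in \cite{mori,prr,sen}, and serves here as a converse. Together the theorems show that, along any sequence of networks with $N\ge n^2/m$ and $N\to\infty$, \emph{$k_r$ is self-averaging if and only if $n\to\infty$.}

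For $n=m$ and $N=\infty$ we obtain, as $m\to\infty$,
\begin{equation}\label{main}
R_1\sim\frac{\pi}{\sqrt{12\,m\ln m}}\quad\text{in (a)},\qquad
R_1\sim\frac{\pi}{\sqrt{24\,m\ln m}}\quad\text{in (b)}.
\end{equation}
Under both rules $R_2/R_1\to\sqrt{1-6/\pi^2}\approx0.63$. In (a) at $N=\infty$, the leading term in Theorem 1(ii) does not contain $m$ at all. Thus increasing $m$ acts through the larger seed, and $m=3$ with a large seed gives the same law.

To prove the theorems we first normalize the degrees. Set
\[
a_0=n-1,\qquad a_{t+1}=a_t(1+1/\tau_t),\qquad q_t=a_{t+1}-a_t=a_t/\tau_t .
\]
The $q_t$ decrease from $q_0=m/n\le1$. Each step multiplies $a_t^2/\tau_t$ by $1+1/(\tau_t\tau_{t+1})$, and $\sum_{t\ge s}1/(\tau_t\tau_{t+1})=1/(2\tau_s)$. So $a_t^2/\tau_t$ increases to a finite limit. Since $\tau_0\ge n-1$,
\begin{equation}\label{a}
a_t\ge\max(n-1,\sqrt t),\qquad a_N=K[1+O(1/n)].
\end{equation}
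Let $b_i$ be the birth time of site $i$, with $b_i=0$ in the seed. Then $X_i(t)=d_i(t)/a_t$ is a martingale for $t\ge b_i$, and $p_i=q_tX_i(t)$. Its initial value $x_i$ is $1$ for a seed site and $m/a_{b_i}\le m/a_1\le1$ otherwise. Below, $C$ and $c$ denote positive constants depending at most on $r$.

\begin{lemma}
Let $s\ge b_i$ and $\lambda\le a_s/2$. Then $\exp[\lambda d_i(t)/(a_t-\lambda)]$, $t\ge s$, is a supermartingale. Moreover, for $y>0$,
\begin{equation}\label{tail}
\Prob_s\Big(\sup_{t\ge s}|X_i(t)-X_i(s)|\ge y\Big)
\le2\exp\Big[-\frac{a_s}{8}\min\Big(\frac{y^2}{X_i(s)},\,y\Big)\Big].
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The numbers $\theta_t=\lambda/(a_t-\lambda)$ have a common sign, and $|\theta_{t+1}|\le|\theta_t|\le1$. Therefore
\[
\theta_t-\theta_{t+1}=\frac{\theta_{t+1}(1+\theta_t)}{\tau_t}
\ge\frac{\theta_{t+1}+\theta_{t+1}^2}{\tau_t}
\ge\frac{e^{\theta_{t+1}}-1}{\tau_t}.
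\]
With (\ref{step}) this gives the first assertion. Next,
\[
0\le\theta_td_i(t)-\lambda X_i(t)=\frac{\lambda^2X_i(t)}{a_t-\lambda}\le\frac{2\lambda^2X_i(t)}{a_t}.
\]
The maximal inequality for nonnegative supermartingales now bounds the probability of a deviation $y$, in the direction of the sign of $\lambda$, by $\exp[-|\lambda|y+2\lambda^2X_i(s)/a_s]$. Take $\lambda=\pm a_s\min(y/(4X_i(s)),1/2)$. \hfill$\square$

\medskip
In particular, $W_i=\sup_{t\ge b_i}|X_i(t)-x_i|$ satisfies
\begin{equation}\label{W}
\Prob(W_i\ge y)\le2\exp[-a_{b_i}\min(y^2,y)/8].
\end{equation}
Thus $\E W_i^6\le Ca_{b_i}^{-3}$, and summing with (\ref{a}) gives
\begin{equation}\label{six}
\sum_i\E W_i^6\le C,\qquad \E\sup_{i,t}X_i(t)^6\le C .
\end{equation}

We also need to know that rule (b) does not correlate any two large sites strongly.

\begin{lemma}
Consider one step of rule (b), and let $c_{ij}=-\Cov_t(\xi_i,\xi_j)$ for $i\ne j$. Then $0\le c_{ij}\le p_i$. If $1/2\le d_j/d_l\le2$ for every seed site $l$, then $c_{ij}\le4p_i/(n-1)$.
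\end{lemma}

\noindent\emph{Proof.} In the forced step all covariances vanish. Otherwise let $Q$ be the normalizing sum of the product weights. Let $e_k$ be the elementary symmetric polynomials in the weights other than $\omega_i,\omega_j$, with $e_k=0$ for $k<0$. The four probabilities for $(\xi_i,\xi_j)$ give
\[
c_{ij}=\omega_i\omega_j(e_{m-1}^2-e_me_{m-2})/Q^2 .
\]
This is nonnegative, since such polynomials form a log-concave sequence by Newton's inequalities. Because $\sum_l\xi_l=m$, we have $\sum_{l\ne i}c_{il}=\Var_t\xi_i\le p_i$.

For a third site $l$ write $e_k=f_k+\omega_lf_{k-1}$, where the $f_k$ omit all three weights. Then
\[
c_{ij}=\omega_i\omega_j\omega_l\,(A_0/\omega_l+A_1+A_2\omega_l)/Q^2,
\]
where
\begin{gather*}
A_0=f_{m-1}^2-f_mf_{m-2},\qquad A_1=f_{m-1}f_{m-2}-f_mf_{m-3},\\
A_2=f_{m-2}^2-f_{m-1}f_{m-3}
\end{gather*}
are nonnegative by log-concavity. Exchanging $j$ and $l$ shows that
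\[
c_{ij}\le\max(\omega_j/\omega_l,\omega_l/\omega_j)\,c_{il}.
\]
Furthermore
\[
\frac{\omega_j}{\omega_l}=\frac{\Prob_t(\xi_j=1,\xi_l=0)}{\Prob_t(\xi_j=0,\xi_l=1)}
=\frac{p_j(1-p_l)+c_{jl}}{p_l(1-p_j)+c_{jl}},
\]
which lies between $1$ and $d_j(\tau_t-d_l)/[d_l(\tau_t-d_j)]$. Every degree is between $m-1$ and $n-1+t$. Hence every $\tau_t-d_j$ is between $H$ and $2H$, where $H=(n-1)(n-m)/m+t$. The hypothesis thus gives $c_{ij}\le4c_{il}$ for every seed site $l\ne i$, the case $l=j$ being trivial. Now sum over these sites, of which there are at least $n-1$. \hfill$\square$

\medskip
We now prove Theorem 1. Take $n$ large, put $L=\ln n$, and call a quantity \emph{negligible} if it is uniformly smaller than every power of $1/n$. Note that $g\ge\sqrt3$, so $\sigma^2\ge(1-1/g)^2/2\ge c$.

\medskip
\emph{Step 1: only the oldest sites compete.} A site born at time $j\ge1$ has
\begin{equation}\label{gap}
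1-x_i\ge c\min((j-1)/n,\,1).
\end{equation}
Indeed, if $m\le n/2$ then $x_i\le2/3$. If $m>n/2$ then $\tau_1\le2n$, and $x_i\le a_1/a_j\le(\tau_1/\tau_j)^{1/2}\le[1+(j-1)/n]^{-1/2}$.

Call $i$ a \emph{contender} if $x_i\ge1-n^{-1/3}$. By (\ref{gap}) the contenders are the seed sites and the first $J$ added sites, for some $0\le J\le Cn^{2/3}$. All of them are born before time $N$, since $N\ge n$. Let $W$ be the largest $W_i$ among them. By (\ref{W}), $(\E W^6)^{1/6}\le CL/\sqrt n$.

Let $\Omega$ be the event that $W\le L/\sqrt n$ and that $W_i\le(1-x_i)/2$ for every non-contender. Its complement has negligible probability, by (\ref{W}) and a union bound. The contenders contribute at most $4ne^{-L^2/16}$. A non-contender born at time $j$ contributes at most $2e^{-cn^{1/3}}$ if $j\le n$, and at most $2e^{-c\sqrt j}$ if $j>n$, by (\ref{a}) and (\ref{gap}). On $\Omega$, every non-contender has $X_i\le1-n^{-1/3}/2$ at all times, and so stays below every seed site.

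\medskip
\emph{Step 2: the covariances are almost diagonal.} Define a vector martingale, indexed by the contenders, by
\[
M_i(t)=\sqrt n\,[X_i(t)-x_i]\quad(t\ge b_i),\qquad M_i(t)=0\quad(t<b_i).
\]
After birth its increments are $\sqrt n(\xi_i-p_i)/a_{t+1}$. Let $\Gamma_t$ be the conditional covariance matrix of $M(t+1)-M(t)$, and put
\[
w_t=\frac{nq_t}{a_{t+1}^2}=\frac{na_t}{a_{t+1}}\Big(\frac1{a_t}-\frac1{a_{t+1}}\Big),
\qquad v_t=w_t(1-\varepsilon q_t).
\]
Then $w_t\le4/n$ and $\sum_tw_t\le2$. By (\ref{a}) and telescoping,
\begin{align*}
\sum_{t<N}w_t&=1-\frac1g+O(1/n),\\
\sum_{t<N}w_tq_t&=\sum_{t<N}\frac n{(\tau_t+1)^2}=\frac m{2n}\Big(1-\frac1{g^2}\Big)+O(1/n).
\end{align*}
Under both rules, therefore,
\begin{equation}\label{var}
\sum_{t<N}v_t=\sigma^2+O(1/n).
\end{equation}

Consider contenders already born at time $t$. Both $\varepsilon p_i$ and $\varepsilon q_t$ lie in $[0,1]$, so (\ref{step}) gives
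\[
|\Gamma_t(i,i)-v_t|\le w_t|X_i(t)-1|\le w_t(n^{-1/3}+W).
\]
For $i\ne j$, rule (a) has covariance $-p_ip_j/m$. As $q_t\le m/n$, this gives $|\Gamma_t(i,j)|\le w_t(1+W)^2/n$. For rule (b), Lemma 2 gives $|\Gamma_t(i,j)|\le Cw_t/n$ when $W\le1/4$, and $|\Gamma_t(i,j)|\le w_t(1+W)$ always. The event $W>1/4$ has negligible probability.

Unborn contenders have zero rows in $\Gamma_t$. They occur only for $t<J$, and $\sum_{t<J}v_t\le4J/n$. Writing $\|\cdot\|$ for the largest absolute entry of a vector or matrix, and $I$ for the identity, we conclude that
\begin{equation}\label{cov}
\sum_{t<N}\E\|\Gamma_t-v_tI\|\le Cn^{-1/3}.
\end{equation}

\medskip
\emph{Step 3: Gaussian replacement.} We use Lindeberg's replacement method with a smoothed maximum, as in \cite{cck} and, for martingales, \cite{bo}. To make it uniform in $m$ and $N$, we group the steps into blocks during which a contender gains about one link.

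Let $t_0=0$, and let $t_{h+1}$ be the first time with $a_t\ge a_{t_h}+1$, or $N$ if that comes earlier. Stop on reaching $N$. Block $h$ starts with $a_{t_h}\ge n-1+h$, and $a_t$ grows by at most $2$ within it. Put $\Delta_h=M(t_{h+1})-M(t_h)$. Let $G_h$ be independent centered Gaussian vectors, independent of the network, with covariance $I\sum_{t_h\le t<t_{h+1}}v_t$.

Fix a block and a contender, and suppose that $s=\max(t_h,b_i)$ is smaller than $u=t_{h+1}$. In Lemma 1 take $\lambda=a_s/2$. Then $\theta_s=1$ and $\theta_u\ge a_s/(a_s+4)\ge1/2$, so
\[
\E_s\exp\big(\tfrac12[d_i(u)-d_i(s)]\big)\le\exp[(1-\theta_u)d_i(s)]\le e^{4X_i(s)}.
\]
Thus $D_i=[d_i(u)-d_i(s)-8X_i(s)]_+$ satisfies $\Prob(D_i>y)\le e^{-y/2}$, and $\E\max_iD_i^3\le CL^3$. Also
\[
|X_i(u)-X_i(s)|\le\frac{d_i(u)-d_i(s)+2X_i(s)}{a_s}\le\frac{D_i+10(1+W)}{a_{t_h}}.
\]
The coordinates of $G_h$ have variance at most $2n/a_{t_h}^2$. Hence
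\begin{equation}\label{third}
\sum_h\big(\E\|\Delta_h\|^3+\E\|G_h\|^3\big)
\le\sum_{h\ge0}\frac{CL^3n^{3/2}}{(n-1+h)^3}\le CL^3n^{-1/2}.
\end{equation}

Let $f$ be a smooth function such that, for $k=1,2,3$, the absolute values of its $k$-th partial derivatives sum to at most $C\beta^{k-1}$ at every point. The functions $f_h(z)=\E f(z+\sum_{h'>h}G_{h'})$ obey the same bounds, and
\[
\E f(M(N))-\E f\Big(\sum_hG_h\Big)
=\sum_h\E\big[f_h(M(t_h)+\Delta_h)-f_h(M(t_h)+G_h)\big].
\]
Expand each term to second order about $M(t_h)$. The linear terms have conditional mean zero. The conditional covariance of $\Delta_h$ is $\E_{t_h}\sum_{t_h\le t<t_{h+1}}\Gamma_t$, so (\ref{cov}) bounds the quadratic terms. The remainders are bounded by (\ref{third}). This yields
\begin{equation}\label{lind}
\Big|\E f(M(N))-\E f\Big(\sum_hG_h\Big)\Big|\le C\big(\beta n^{-1/3}+\beta^2L^3n^{-1/2}\big).
\end{equation}

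\medskip
\emph{Step 4: the largest coordinates.} Let $S$ be either the seed $S_0$ or the set $S_1$ of contenders. Write $z^S_j$ for the $j$-th largest coordinate of $z$ within $S$. Put $F_0=0$ and
\[
F_j(z)=\frac1\beta\ln\sum_{A\subset S,\ |A|=j}\exp\Big(\beta\sum_{i\in A}z_i\Big),\qquad1\le j\le r.
\]
This exceeds $z_1^S+\dots+z_j^S$ by an amount between $0$ and $j\ln|S|/\beta$. Hence $F_j-F_{j-1}$ is within $CL/\beta$ of $z_j^S$.

The $k$-th derivatives of $F_j$ are $\beta^{k-1}$ times the joint cumulants of the indicators $1_{i\in A}$, under the Gibbs distribution on $A$. These indicators sum to $j$. For $k=1,2,3$, the absolute values of the derivatives therefore sum to at most $j$, $2\beta j^2$ and $6\beta^2j^3$.

Convolve $\varphi$ with a Gaussian of width $1/\beta$. The result $\varphi_\beta$ is within $C/\beta$ of $\varphi$, and its $k$-th derivatives are bounded by $C\beta^{k-1}$. So (\ref{lind}) applies to $f=\varphi_\beta(F_1-F_0,\dots,F_r-F_{r-1})$. Choose $\beta=n^{1/6}$, and let $U$ be a standard Gaussian vector indexed by $S_1$. With $M=M(N)$, and using (\ref{var}), we get
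\begin{equation}\label{order}
\big|\E\varphi(M_1^S,\dots,M_r^S)-\E\varphi(\sigma U_1^S,\dots,\sigma U_r^S)\big|\le CL^3n^{-1/6}.
\end{equation}

For $j\le r$, the values $U_j^{S_1}$ and $U_j^{S_0}$ differ only if one of the $J$ extra coordinates ranks among the first $r$. This has probability at most $rJ/n$. The Cauchy-Schwarz inequality gives $\E(U_j^{S_1}-U_j^{S_0})\le C\sqrt L\,n^{-1/6}$, and then (\ref{order}) gives
\[
\E(M_j^{S_1}-M_j^{S_0})\le CL^3n^{-1/6}.
\]
On $\Omega$, Step 1 and $x_i\le1$ imply
\begin{equation}\label{sandwich}
-L\le M_j^{S_0}\le\sqrt n\,(k_j/a_N-1)\le M_j^{S_1}\le L .
\end{equation}
By (\ref{six}), the complement of $\Omega$ contributes negligibly to first and second moments. By (\ref{a}) and (\ref{six}), replacing $a_N$ by $K$ changes the middle term by $O(n^{-1/2})$ in mean. Thus $\E|Y_j-M_j^{S_0}|\le CL^3n^{-1/6}$. Together with (\ref{order}) for $S=S_0$, this proves (i).

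\medskip
\emph{Step 5: moments and limit law.} We use two classical facts about Gaussian samples. First \cite{cramer}, for fixed $r$,
\begin{equation}\label{cramer}
\E Z_r\sim\sqrt{2L},\qquad s_r(n)^2\sim\frac1{2L}\sum_{j\ge r}\frac1{j^2}.
\end{equation}
Second \cite{llr}, $u_n\sim\sqrt{2L}$, and the variables $u_n(Z_j-u_n)$, $j\le r$, converge jointly in law to $-\ln(\eta_1+\dots+\eta_j)$. The error in (i) still tends to zero after multiplication by $u_n/\sigma$, so (iii) follows.

For (ii), apply (i) to $y_r$ and to $\min(y_r^2,4L^2)$. The latter has Lipschitz constant $4L$. The truncation has negligible effect, by (\ref{sandwich}), (\ref{six}) and the Gaussian tail bound. Hence
\[
\E Y_r=O(\sqrt L),\qquad \Var Y_r=\sigma^2s_r(n)^2+O(L^4n^{-1/6}).
\]
Now $R_r=\sqrt{\Var Y_r}/(\sqrt n+\E Y_r)$. By (\ref{cramer}) this equals $\sigma s_r(n)/\sqrt n$ with relative error $O(L^5n^{-1/6})$, which is $O(n^{-1/7})$. This completes the proof of Theorem 1. \hfill$\square$

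\medskip
To prove Theorem 2, fix $m$ and $n$. Each martingale $X_i(t)$ converges almost surely to some $\zeta_i\ge0$. By (\ref{six}), $\sup_tX_i(t)\le x_i+W_i\to0$ almost surely as $i\to\infty$. The convergence is therefore uniform in $i$, with $X_i=0$ before birth. So $k_r/a_N$ converges to the $r$-th largest $\zeta_i$, almost surely and, by (\ref{six}), in mean square. The ratio $a_N/K$ has a positive limit. It remains to show that no $\zeta_i$ has an atom, for which we use a zero-one argument of the kind familiar from urn models \cite{pem}.

For $s\ge b_i$ put $V=\zeta_i/X_i(s)-1$ and $d=d_i(s)\ge1$. From (\ref{tail}) we get $\E_sV=0$, $\E_sV^4\le C/d^2$ and $\E_sX_i(t)^2\le CX_i(s)^2$ for $t\ge s$. Summing the variances of the increments gives
\[
\E_sV^2\ge\frac1{X_i(s)}\sum_{t\ge s}\frac{q_t}{a_{t+1}^2}-C\sum_{t\ge s}\frac1{(\tau_t+1)^2}
\ge\frac1{2d}-\frac C{\tau_s}.
\]
Since $d/\tau_s=q_sX_i(s)\to0$ almost surely, the right side is eventually at least $1/(4d)$. H\"older's inequality gives
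\[
\E_sV^2\le(\E_s|V|)^{2/3}(\E_sV^4)^{1/3},\qquad
\tfrac12\E_s|V|\le(\E_sV^4)^{1/4}\,\Prob_s(\pm V>0)^{3/4}.
\]
Hence both signs of $V$ eventually have conditional probability at least $c$. For any fixed $y$, the event $\zeta_i=y$ excludes one of these signs, so $\Prob_s(\zeta_i=y)\le1-c$ for all large $s$. By L\'evy's zero-one law this conditional probability tends to the indicator of the event, which must therefore vanish almost surely.

In particular all $\zeta_i$ are positive. As they tend to zero, their $r$-th largest value is attained by one of them, and so has no atoms either. \hfill$\square$

\medskip
The law (\ref{main}) is easily mistaken for a power. The function $(m\ln m)^{-1/2}$ has logarithmic slope $-1/2-1/(2\ln m)$, which moves only from $-0.67$ to $-0.57$ as $m$ goes from $20$ to $1000$. This suggests an explanation of the value $-0.6$ in \cite{sa}, although our bounds are asymptotic and give no numerical guarantee at moderate $m$. We have not treated the variant in which repeated targets are simply redrawn, since its inclusion probabilities are not proportional to the degrees.

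The comparison with percolation made in \cite{sa} can be carried one step further. A small seed leaves a few competitors whose early luck is never averaged out, much as for the largest critical cluster. A large seed supplies $n$ almost independent competitors, more like the clusters below the threshold \cite{bazant}. The $n-1$ initial links of each competitor give the factor $n^{-1/2}$, and selecting the largest of them gives the factor $(\ln n)^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{sa} D. Stauffer and A. Aharony, arXiv:cond-mat/0412612 (2004).
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Science 286, 509 (1999).
\bibitem{counts} S. Resnick and G. Samorodnitsky, arXiv:1504.07328; S. Baldassarri and G. Bet, arXiv:2102.07570.
\bibitem{kr} P. L. Krapivsky and S. Redner, Phys. Rev. Lett. 89, 258703 (2002).
\bibitem{mori} T. F. M\'ori, Combin. Probab. Comput. 14, 339 (2005).
\bibitem{ggl} C. Godr\`eche, H. Grandclaude and J. M. Luck, arXiv:0911.3057.
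\bibitem{maa} A. A. Moreira, J. S. Andrade and L. A. N. Amaral, Phys. Rev. Lett. 89, 268703 (2002).
\bibitem{prr} E. Pek\"oz, A. R\"ollin and N. Ross, Adv. Appl. Probab. 49, 368 (2017).
\bibitem{sen} D. S\'enizergues, Electron. J. Probab. 26, paper 80 (2021).
\bibitem{seed} Y. Berset and M. Medo, arXiv:1305.0205; S. Bubeck, E. Mossel and M. Z. R\'acz, arXiv:1401.4849.
\bibitem{mr} S. J. Miller and A. Rysmakhanov, arXiv:2606.20816.
\bibitem{se} G. Stamatelatos and P. S. Efraimidis, arXiv:2102.08173.
\bibitem{cdl} X.-H. Chen, A. P. Dempster and J. S. Liu, Biometrika 81, 457 (1994).
\bibitem{cck} S. Chatterjee, arXiv:math/0508213; V. Chernozhukov, D. Chetverikov and K. Kato, Ann. Statist. 41, 2786 (2013).
\bibitem{bo} A. Belloni and R. I. Oliveira, arXiv:1809.02741.
\bibitem{cramer} H. Cram\'er, \emph{Mathematical Methods of Statistics}, Princeton University Press (1946), Sec. 28.6.
\bibitem{llr} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer (1983), Chaps. 1 and 2.
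\bibitem{pem} R. Pemantle, J. Theoret. Probab. 3, 627 (1990).
\bibitem{bazant} M. Z. Bazant, Phys. Rev. E 62, 1660 (2000).
\end{thebibliography}

\end{document}
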